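\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\M}{\overline M}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A complete set of universal relations]
{A complete set of universal relations for stable map spaces in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every projective target $X$, we give generators and all relations for the
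cohomology of $\M_{0,m+1}(X,d)$ as an algebra over that of $\M_{0,m}(X,d)$.
The coefficients are integers, except for $m=0$ and even $d$, where we show
that the integral statement can fail and invert $2$. We also find all relations
when several marked points are added, and prove the analogues for Chow groups.
\end{abstract}
\maketitle

\section*{Introduction}

Moduli spaces of rational curves often have intersection rings that can be
described by generators and relations. Keel did this for $\M_{0,m}$
(\cite{keel}), and Kontsevich and Manin showed that the WDVV relations account
for all linear relations among its strata (\cite{KM}). Stable maps to projective
spaces and flag varieties have been treated with rational coefficients in
\cite{BO}, \cite{oprea}, \cite{cox}, \cite{MM1}, and prestable curves in
\cite{BS}. With integer coefficients, the Chow ring of the locus of unpointed
maps to $\PP^r$ with smooth domain is known in odd degree and in degree two
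(\cite{CF1}, \cite{CF2}).

Fix a complex projective scheme $X$ and a class $d\in H_2(X,\ZZ)$. The forgetful
map
$$f:\M_{0,m+1}(X,d)\to\M_{0,m}(X,d)$$
makes the cohomology of its source an algebra over that of its target. A.~M.\ and
A.~Musta\c{t}\v{a} studied this algebra by means of certain extended rings $B^*$
with rational coefficients. For $X=\PP^r$ they presented the extended algebra by
divisor classes, in terms of the rings of the base and of its boundary
(\cite{MM2}, Theorems 3.3 and 3.4). They observed that their relations persist
for other targets, but that their generators no longer suffice. In \cite{MM3}
they found generators and relations for the extended tautological rings of a
smooth target, and proved completeness for $\PP^r$.

Here we give a complete presentation for every target, which may be non-convex or
singular. It describes the ordinary cohomology ring, including its
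non-tautological and odd classes. The generators are one divisor class and the
classes $\br a$, where $a$ is a class on the boundary of $\M_{0,m}(X,d)$. There
are one linear and three quadratic types of relations (Theorems \ref{main} and
\ref{pointed}). The presentation holds over $\ZZ$ if $m\geq1$, or if some line
bundle has odd degree on $d$, and it always holds over $\ZZ[1/2]$. This
restriction cannot be removed: for homogeneous $X$ and $m=0$, the map $f^*$ is
injective on integral cohomology if and only if $d$ is not divisible by $2$
(Proposition \ref{sharp}). In the remaining case the presentation is replaced by
two exact sequences (Proposition \ref{gysin}).

We then add any number of points at once. For $n\geq m\geq 1$, the integral
cohomology of $\M_{0,n}(X,d)$ is spanned by strata decorated with classes from
the strata of $\M_{0,m}(X,d)$. All relations follow from compatibility with
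gluing, from WDVV and from topological recursion (Theorem \ref{tower}). When $X$
is a point and $m=3$, this is the theorem of Kontsevich and Manin. The theorem
also covers all strata and the maps between them, and so it determines the rings
$B^*$ for any target. The additive presentations hold for Chow groups as well, and
the multiplicative ones hold for Chow rings when $X$ is convex. Like those of
\cite{MM2}, our presentations are relative: the base and its boundary strata are
the input.

The method of \cite{MM2} is to factor $f$ into blow-ups. We use instead one
isomorphism of line bundles, of the kind found by Lee and Pandharipande
(\cite{LP}), which gives an integral decomposition of the relative diagonal of
$f$. Rational forms of the resulting identities \eqref{inv} and \eqref{bil}, and
of the case $y=\omega$ of \eqref{master}, appear for tautological classes in
\cite{MM3} (Propositions 2.1, 2.2 and formula (2.4)). The anti-invariant summand
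in Theorem \ref{main} is the analogue of the Prym motive of a conic bundle
(\cite{beauville}, \cite{NS}). Statements of \cite{MM2} and \cite{MM3} are
numbered as in the arXiv versions.

\section{The halves of a nodal family}

\subsection{}
We work over $\mathbb C$. Curves are connected and nodal, of arithmetic genus
zero. Sections of a family of curves pass through smooth points of the fibers.

\begin{definition}
A projective family of curves $f:C\to S$ over a smooth Deligne--Mumford stack is
\emph{transverse} if the nodes of each fiber have \'etale local equations
$x_iy_i=t_i$, where the $t_i$ are part of a coordinate system on $S$.
\end{definition}

The total space $C$ is then smooth. Let $\nu:B\to S$ be the stack of branches at
the nodes of the fibers. Locally it is the disjoint union of two copies of each
divisor $\{t_i=0\}$. It has an involution $b\mapsto\bar b$ exchanging the two
branches. A node cuts its fiber into two \emph{halves}, and we denote by $T_b$
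the half containing the branch $b$. The halves form a transverse family
$\rho:T\to B$, with a section $s$ given by the node and with a finite unramified
map $j:T\to C$. Its pullback by the involution is $\overline T$. The map
$z=j\circ s:B\to C$ is invariant under the involution.

\begin{notation}
We put $\omega=c_1(\omega_f)$, and let $\psi$ be the cotangent class of the branch
on $B$. A section $\sigma$ of $f$ and its divisor class are denoted by the same
letter, and $\psi_\sigma=\sigma^*\omega$. The branches $b$ with
$\sigma\notin T_b$ form an open and closed substack $B_\sigma\subset B$.

Let $B_2$ be the stack of pairs $(b_1,b_2)$ with $T_{b_1}\subsetneq T_{b_2}$, and
let $p_1,p_2:B_2\to B$ be the projections. For the family $\rho$ and its section
$s$, the role of $B_\sigma\to S$ is played by $p_2$, and the corresponding halves
form $p_1^*T$.
\end{notation}

\begin{lemma}\label{bundle}
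Let $\sigma,\tau$ be sections of a transverse family. Let $E$ be the divisor on
$C$ swept out by the halves which contain $\tau$ and not $\sigma$. Then
$$\cO(\tau)\cong\cO(\sigma-E)\otimes f^*\sigma^*\bigl(\omega_f(\tau)\bigr).$$
\end{lemma}

\begin{proof}
Locally on $S$, the trivial divisor $f^*\{t_i=0\}$ is the sum of two smooth
divisors, swept out by $T_b$ and $T_{\bar b}$, which meet transversally along the
node. Hence the first has degree $1$ on the component through $\bar b$, degree
$-1$ on the component through $b$, and degree $0$ on the other components. Summing
along the path from $\sigma$ to $\tau$, we see that $\cO(\tau-\sigma+E)$ has degree
zero on every component of every fiber. As the genus is zero, it is a pullback from
$S$. Its restriction to $\sigma$ is $\sigma^*(\omega_f(\tau))$.
\end{proof}

Let $C'\to C\times_SC$ be Knudsen's stabilization of the diagonal
(\cite{knudsen}), with projections $f_1,f_2:C'\to C$. The fiber of $f_1$ over a
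point $p$ is the fiber of $f$ through $p$, with a $\PP^1$ inserted at $p$ if $p$
is a node.

\begin{lemma}\label{square}
The family $f_1$ is transverse, and the diagonal lifts to a section $\tau$ with
$\psi_\tau=\omega$. The stack of nodes of $f_1$ is $j:T\to C$. Over it, the halves
which miss $\tau$ form $T\times_B\overline T$, and those which contain $\tau$ map
birationally onto $T\times_BT$.
\end{lemma}

\begin{proof}
The map $C'\to C\times_SC$ is an isomorphism except over the points $(p,p)$ with
$p$ a node. Near such a point $C\times_SC$ has equation $x_1y_1=x_2y_2$, and $C'$
is the closure of the graph of $w=x_2/x_1=y_1/y_2$. In the two charts, $f_1$ is
given by $y_1=wy_2$ and by $x_1=w^{-1}x_2$, and $\tau=\{w=1\}$. The two nodes
thus have parameters $y_1$ and $x_1$, which are the equations of the two sheets of
$T$. Over $\{y_1=0\}$, the half containing $\tau$ is $\{y_2=0\}$, a blow-up of
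$T\times_BT$. The other half is $\{w=0\}\cong T\times_B\overline T$. The second
chart is symmetric. Finally, $\tau^*\omega_{f_1}$ and $\omega_f$ agree away from
the nodes, which have codimension two in $C$.
\end{proof}

\subsection{Stable maps to an arbitrary target}
Fix a closed embedding of $X$ in a convex smooth projective variety $P$, for
example a projective space. If $X$ is itself smooth and convex, take $P=X$. Then
$$Z=\M_{0,m}(X,d)\ \subset\ W=\M_{0,m}(P,d)$$
is a closed substack of a smooth stack. We assume that it is not empty. The
preimage of $Z$ in $\M_{0,n}(P,d)$ is $\M_{0,n}(X,d)$.

An \emph{$n$-tree} $\Gamma$ is a tree with legs $1,\dots,n$ and with effective
classes $d_v\in H_2(P,\ZZ)$ at the vertices, of sum $d$. Legs and half-edges are
called \emph{flags}, and a vertex of degree zero must have at least three flags.
The stratum $\M_\Gamma$ is the fiber product, over one copy of $P$ for each edge,
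of the spaces of stable maps attached to the vertices. We do not divide by
automorphisms of $\Gamma$. A \emph{refinement} of $\Gamma_0$ is a tree $\Gamma$
together with a contraction onto $\Gamma_0$. It defines a finite unramified gluing
map $g:\M_\Gamma\to\M_{\Gamma_0}$.

Let $\Gamma^v$ be obtained by attaching the leg $n+1$ to the vertex $v$. Then
$\M_{\Gamma^v}\to\M_\Gamma$ is the universal curve of that vertex (\cite{BM}),
with one section for each flag at $v$. By convexity, $\M_\Gamma$ is smooth over
the deformation spaces of the curves at its vertices (\cite{FP}). So all these
families are transverse.

\section{Operations on cohomology and Chow groups}

Let $\Lambda$ be a commutative ring. In this section $Y$ denotes a smooth stack
with a representable projective map to $W$, and $Y_Z=Y\times_WZ$.

\begin{definition}
We treat two theories together:
\begin{enumerate}
\item $A(Y)=R(Y)=H^*(Y_Z;\Lambda)$;
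\item $A(Y)=CH_*(Y_Z)\otimes\Lambda$ and $R(Y)=CH^*(Y)\otimes\Lambda$.
\end{enumerate}
In both, $A(Y)$ is a module over the ring $R(Y)$. The \emph{ring case} means
theory (1) for any $X$, or theory (2) for $X=P$. In the ring case $A=R$. A
\emph{divisor class} is an element of $R(Y)$ lying in $H^2$, respectively in
$CH^1\otimes\Lambda$.
\end{definition}

Thus $A(\M_{0,n}(P,d))$ is the cohomology or the Chow group of the stack
$\M_{0,n}(X,d)$. Note that $R$ is itself a theory of type $A$, with $Z=W$ in case
(2).

A map $g$ over $W$ induces functorial maps $g^*$ and $g_*$, which satisfy both
projection formulas for the action of $R$ on $A$. We recall their construction.
The stack $W$ is the quotient of a smooth quasi-projective scheme by a linearized
group action (\cite{GP1}, Appendix A). In any given range of degrees, the mixed
spaces of \cite{EG} therefore replace all our stacks $Y$ by smooth varieties. In
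theory (2), $g_*$ is the proper push-forward and $g^*$ is the refined pullback
(\cite{fulton}, 6.6 and 8.1). In theory (1), properness of $Y\to W$ gives
$H^*(Y_Z)=\varinjlim H^*(Y_U)$, where $U$ runs over the analytic neighborhoods of
$Z$. We define $g_*$ as the limit of the Gysin maps of the manifolds $Y_U$.

Consider maps $g_i:Y_i\to Y$ and $h_i:Y'\to Y_i$ forming a commutative square.
We shall use the base change formula
\begin{equation}\label{bc}
g_2^*\,g_{1*}a=h_{2*}(\epsilon\cdot h_1^*a)
\end{equation}
in two situations. In the first, $Y_1\times_YY_2$ is generically reduced of the
expected dimension, $Y'$ maps birationally onto it, and $\epsilon=1$. In the
second, $g_1$ is unramified, $Y'=Y_1\times_YY_2$ is smooth, and $\epsilon$ is the
top Chern class of the excess bundle. In both, $\epsilon\cap[Y']$ pushes forward
to the refined intersection class on $Y_1\times_YY_2$, and each side of \eqref{bc}
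is the action of this class as a correspondence (\cite{fulton}, 6.2, 6.3, 8.1 and
19.2). In theory (1) one applies this over each $U$ and passes to the limit.

\begin{notation}
Let $f:C\to S$ be a transverse family, with $S$ one of the stacks $Y$. Pullbacks
from $S$ are omitted from formulas. For $x\in A(C)$ put
$$k(x)=f_*x\in A(S),\qquad k_T(x)=\rho_*j^*x\in A(B),\qquad x_\circ=z^*x\in A(B).$$
For $a\in A(B)$ let $\bar a$ be its image under the involution, and put
$$\br a=j_*\rho^*a,\qquad a^\supset=p_{1*}p_2^*a,\qquad
a^\subset=p_{2*}p_1^*a,\qquad \nabla a=\psi a-a^\supset .$$
So $a^\supset$ and $a^\subset$ collect $a$ from the larger and from the smaller
halves, and $\overline{a^\supset}=(\bar a)^\subset$. We regard $A(B_\sigma)$ as a
summand of $A(B)$.
\end{notation}

\begin{lemma}\label{rules}
For $u\in A(S)$ and $a\in A(B)$ we have $k(u)=0$, $k_T(u)=0$, $k\br a=0$, and
$$\br{a+\bar a}=\nu_*a,\qquad k_T\br a=\bar a-a,\qquad
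\br a_\circ=a^\supset+(\bar a)^\subset-\bar\psi a-\psi\bar a .$$
\end{lemma}

\begin{proof}
The three vanishings follow from $f_*1=0$, $\rho_*1=0$ and $fj=\nu\rho$. The other
identities are cases of \eqref{bc}. For the first, $C\times_SB$ is reduced with
normalization $T\sqcup\overline T$.

For the second, divide $T\times_CT$ according to the pair of branches $(b,b')$.
The part $b'=b$ is $T$. Its excess bundle is the normal bundle of $j$, of degree
$-1$ on $T_b$, so it contributes $-a$. The part $b'=\bar b$ is the node. It is a
transverse intersection and contributes $\bar a$. If the two nodes are distinct,
then $T_b\cap T_{b'}$ is empty or a curve, and the intersection is transverse.
This part contributes zero, because $a$ is pulled back and then pushed forward
along a family of curves.

For the third, $B\times_CT$ consists of the pairs $(b,b')$ such that the node of
$b$ lies on $T_{b'}$. The parts $b'=b$ and $b'=\bar b$ have as excess bundles the
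tangent lines to $\bar b$ and to $b$. The rest is a transverse intersection, and
is the disjoint union of the loci $T_b\subsetneq T_{b'}$ and
$T_{\bar b}\subsetneq T_{b'}$.
\end{proof}

\section{Generators and relations for the forgetful map}

We keep a transverse family $f:C\to S$ as in Section 2. The main example is the
universal curve over $S=W$. In that example $A(S)$ and $A(C)$ are the groups of
$\M_{0,m}(X,d)$ and $\M_{0,m+1}(X,d)$, and $A(B)$ is the group of
$$\bigsqcup\ \M_{0,I\cup\{\bullet\}}(X,d_1)\times_X\M_{0,J\cup\{\bullet\}}(X,d_2),$$
the union being over the ordered stable decompositions $I\sqcup J=\{1,\dots,m\}$,
$d_1+d_2=d$.

\begin{lemma}\label{section}
Let $\sigma$ be a section of $f$. Every $x\in A(C)$ satisfies
\begin{equation}\label{inv}
x=\sigma^*x+(\sigma+\psi_\sigma)\,k(x)-\br{k_T(x)|_{B_\sigma}} .
\end{equation}
The map $(u,v,a)\mapsto u+\sigma v+\br a$ is an isomorphism
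$$A(S)\oplus A(S)\oplus A(B_\sigma)\to A(C).$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{bundle} to the family $f_1$, to the pullback of $\sigma$, and to
the diagonal $\tau$. This gives
$$\tau=f_2^*\sigma+f_1^*(\sigma+\psi_\sigma)-E\quad\mbox{on }C',$$
where $E$ is swept out by the halves containing $\tau$ over $T|_{B_\sigma}$.
Multiply by $f_2^*x$ and apply $f_{1*}$. The terms $\tau$ and $f_2^*\sigma$ give
$x$ and $\sigma^*x$. By \eqref{bc} we have $f_{1*}f_2^*x=k(x)$. By Lemma
\ref{square} and \eqref{bc}, the term $E$ gives $j_*\rho^*\rho_*j^*x$, taken over
$B_\sigma$. This proves \eqref{inv}, and hence surjectivity.

Suppose that $u+\sigma v+\br a=0$. By Lemma \ref{rules}, applying $k$ gives $v=0$.
Applying $k_T$ and restricting to $B_\sigma$ then gives $a=0$. Applying
$\sigma^*$ gives $u=0$.
\end{proof}

The next two relations need no section.

\begin{lemma}
For $x\in A(C)$, $y\in R(C)$ and $a\in A(B)$, the following hold in $A(C)$:
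\begin{align}
k(xy)&=x\,k(y)+k(x)\,y+\omega\,k(x)k(y)-\br{\,\overline{k_T(x)k_T(y)}\,},
\label{master}\\
\br a\,y&=\br{a\,y_\circ+(\nabla a)\,k_T(y)}+z_*\bigl(a\,k_T(y)\bigr).
\label{product}
\end{align}
\end{lemma}

\begin{proof}
For a family with a section, multiplying \eqref{inv} by $y$ and pushing forward
gives
\begin{equation}\label{bil}
k(xy)=\sigma^*x\,k(y)+k(x)\,\sigma^*y+\psi_\sigma k(x)k(y)
-\nu_*\bigl(k_T(x)k_T(y)|_{B_\sigma}\bigr).
\end{equation}
Apply this to the family $f_1$, the section $\tau$, and the classes $f_2^*x$ and
$f_2^*y$. By Lemma \ref{square}, the map $B_\sigma\to S$ becomes $j:T\to C$, and
its halves are pulled back from $\overline T$. So $k_T(x)$ becomes
$\rho^*\overline{k_T(x)}$, and we obtain \eqref{master}.

Next apply \eqref{inv} to the family $\rho$, the section $s$, and the class $j^*y$:
$$j^*y=\rho^*y_\circ+(s+\rho^*\psi)\,\rho^*k_T(y)-j'_*\rho'^*p_1^*k_T(y).$$
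Here $\rho':p_1^*T\to B_2$ is the projection and $j':p_1^*T\to T$ is the inclusion
of $T_{b_1}$ in $T_{b_2}$. Multiply on the left by $\rho^*a$ and apply $j_*$. By
\eqref{bc} and the projection formula, the last term becomes
$-\br{a^\supset k_T(y)}$. This gives \eqref{product}.
\end{proof}

\begin{notation}
Let $\xi\in R(C)$ be a divisor class of degree one on the fibers, that is,
$k(\xi)=1$. For the forgetful map one may take:
\begin{itemize}
\item the first section $\sigma$, if $m\geq1$;
\item $ev^*c_1(L)+l\omega$, if $L$ is a line bundle on $X$ of degree $2l+1$ on $d$;
\item $-\omega/2$, if $2$ is invertible in $\Lambda$.
\end{itemize}
In the second case, after twisting $L$ by an even power of an ample bundle, we may
choose $P$ so that $L$ extends to $P$. We put
$$\kappa_1=k(\xi^2),\qquad\kappa_2=k(\xi^3),\qquad
\delta=k_T(\xi),\qquad\lambda=k_T(\xi^2).$$
The locally constant function $\delta$ is the degree of $\xi$ on $T_b$, so
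$\delta+\bar\delta=1$. For $a\in A(B)$ we use the abbreviation
$$[a]=\xi\,\nu_*a-\nu_*(\xi_\circ a)-\br{\delta\,\nabla(a+\bar a)} .$$
\end{notation}

\begin{theorem}\label{main}
Let $\xi$ be a divisor class of degree one on the fibers of $f$.

{\rm(a)} The map $(u,v,a)\mapsto u+\xi v+\br{\delta a}$ is an isomorphism
$$A(S)\oplus A(S)\oplus\{a\in A(B):\bar a=-a\}\to A(C).$$

{\rm(b)} In the ring case, the graded commutative $A(S)$-algebra $A(C)$ is
generated by $\xi$ and by symbols $\br a$, which are $A(S)$-linear in $a\in A(B)$.
The following is a complete set of relations, where $a,c\in A(B)$:
\begin{enumerate}
\item $\br{a+\bar a}=\nu_*a$;
\item $\xi^2=\kappa_1\xi+\kappa_2-\kappa_1^2
      +\br{\bar\delta\,\bar\lambda-\bar\delta^2\kappa_1}$;
\item $\xi\br a=\br{\xi_\circ a+\delta\,\nabla a}+[\delta a]$;
\item $\br a\br c=\br{a\,(c^\supset+(\bar c)^\subset)+a^\supset(c-\bar c)
      -(\psi+\bar\psi)\,ac}+[a(\bar c-c)]$.
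\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part I: The module.} Relation (1) holds by Lemma \ref{rules}. Taking
$y=\xi$ in \eqref{master} gives
\begin{equation}\label{xi}
x=k(\xi x)-(\xi+\omega)\,k(x)+\br{\bar\delta\,\overline{k_T(x)}} .
\end{equation}
For $x=\xi$, in the theory $R$, this reads
\begin{equation}\label{omega}
\xi+\omega=\kappa_1-\xi+\br{\bar\delta^2}.
\end{equation}
Hence every $x\in A(C)$ has the form $u+\xi v+\br a$. Put $e=\bar\delta a$. Then
$$a=(e+\bar e)+\delta\,(a-\bar a).$$
Using only relation (1), we can therefore bring any expression $u+\xi v+\br a$ to
the \emph{normal form} $u+\xi v+\br{\delta a}$ with $\bar a=-a$.

Suppose that a normal form vanishes in $A(C)$. Applying $k$ gives $v=0$. Applying
$k_T$ then gives $0=\bar\delta\bar a-\delta a=-a$. Finally $u=k(\xi\cdot f^*u)=0$.
This proves (a).

\textbf{Part II: The products.} Relation (2) is \eqref{xi} for $x=\xi^2$, after
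substitution of \eqref{omega}. Formula \eqref{product} with $y=\xi$ gives
\begin{equation}\label{xia}
\xi\br a=\br{\xi_\circ a+\delta\,\nabla a}+z_*(\delta a).
\end{equation}
Replace $a$ by $a+\bar a$ here. Since $z$ is invariant under the involution, so is
$\xi_\circ$, and
$z_*(\delta(a+\bar a))=z_*((\delta+\bar\delta)a)=z_*a$. Together with (1) this
yields $z_*a=[a]$. Thus \eqref{xia} is relation (3). Relation (4) is
\eqref{product} for $y=\br c$, with the values of $k_T\br c$ and $\br c_\circ$
from Lemma \ref{rules}.

Let $Q$ be the algebra defined by the generators and relations in (b). We have
obtained a homomorphism $Q\to A(C)$. By (2)--(4), every element of $Q$ has the
form $u+\xi v+\br a$, and by (1) it has a normal form. So $Q\to A(C)$ is bijective
by (a).
\end{proof}

For $X=\PP^r$ and $\xi=ev^*H/d$, with $H$ the hyperplane class, formula
\eqref{omega} is the divisor relation of Pandharipande (\cite{pand}). Relation (2)
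takes the place of \cite{MM2}, Lemma 3.1.

\subsection*{Families with a section}
When $m\geq 1$ the presentation simplifies, and there is no condition on $\Lambda$.

\begin{theorem}\label{pointed}
Let $\sigma$ be a section of $f$. In the ring case, the $A(S)$-algebra $A(C)$ is
generated by $\sigma$ and by symbols $\br a$, which are $A(S)$-linear in
$a\in A(B_\sigma)$. The following is a complete set of relations:
\begin{enumerate}
\item $\sigma(\sigma+\psi_\sigma)=0$;
\item $\sigma\br a=0$;
\item $\br a\br c=\br{ac^\supset+a^\supset c+(ac)^\subset|_{B_\sigma}
      -(\psi+2\bar\psi)\,ac}-(\sigma+\psi_\sigma)\,\nu_*(ac)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first relation is the self-intersection formula. The second holds because
$\sigma$ misses the halves in $B_\sigma$. For the third, take $\xi=\sigma$ in
Theorem \ref{main}. Then $\xi_\circ=0$, and $\bar\delta$ is the characteristic
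function of $B_\sigma$. If $a$ and $c$ are supported on $B_\sigma$, so are
$a^\supset$ and $c^\supset$, while $\bar c$ and $(\bar c)^\subset$ vanish there.
Relation (4) of that theorem becomes
$$\br a\br c=\br{ac^\supset+a^\supset c-(\psi+\bar\psi)ac}-z_*(ac).$$
For $e\in A(B_\sigma)$ put
$e'=\overline{\delta\,\nabla\bar e}=\bar\psi e-e^\subset|_{B_\sigma}$. Then
$z_*e=[e]=\sigma\,\nu_*e-\nu_*e'+\br{e'}$. Applying $\sigma^*$ gives
$\nu_*e'=-\psi_\sigma\nu_*e$, so
$$z_*e=(\sigma+\psi_\sigma)\,\nu_*e+\br{e'}.$$
Taking $e=ac$ proves (3). The three relations reduce every polynomial in the
generators to the form $u+\sigma v+\br a$. They are therefore complete by Lemma
\ref{section}.
\end{proof}

When $a=c$ is the fundamental class of a boundary component, (3) is the
counterpart of relation (2) in \cite{MM2}, Theorem 3.4. The linearity of $\br a$
replaces the kernels of restriction maps which occur there. We do not need the
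restriction $A(S)\to A(B)$ to be surjective.

\subsection*{The case of an even class}
It remains to ask whether the hypothesis on $\xi$ can be dropped when $m=0$. Let
$\mu:N\to S$ be the stack of nodes, so that $B\to N$ is an \'etale double cover.

\begin{proposition}\label{sharp}
Let $m=0$ and $d=2d'$, where $d'$ is the class of a nonconstant map $\PP^1\to X$.
A class $\xi$ of degree one exists only if $2$ is invertible in $\Lambda$. In the
ring case with $\Lambda=\ZZ$, the map $f^*$ is not injective.

In particular, for a rational homogeneous variety $X$, the map $f^*$ is injective
on the integral cohomology, or on the integral Chow ring, of $\M_{0,0}(X,d)$ if and
only if $d\notin 2H_2(X,\ZZ)$.
\end{proposition}

\begin{proof}
The stack $S_0=\M_{0,0}(\PP^1,2)$ parametrizes double covers $y^2=Q$, where $Q$ is
a nonzero binary quadratic form. It is the quotient of the space of such forms by
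$\GG_m$ acting with weight $2$. Its integral cohomology and Chow rings are
therefore $\ZZ[t]/(8t^3)$. Composition with the given map defines $S_0\to Z$, and
the universal curve pulls back to that of $S_0$.

A branch is a linear form $\ell$ with $Q=\ell^2$. Hence the stack of branches over
$S_0$ is $\PP^1$. It is connected, so $\delta=\bar\delta$ on it, and the existence
of $\xi$ forces $2\delta=1$.

Let $\eta$ be the first Chern class of the $2$-torsion line bundle on $N$ defined
by $B\to N$, and put $u=\mu_*(\eta^2)$. The normalization of $C\times_SN$ is $T$,
and $\eta$ vanishes on $B$. So $f^*u=0$ by \eqref{bc}.

Again by \eqref{bc}, the pullback of $u$ to $S_0$ is given by the same formula.
There $N$ is the discriminant divisor, of class $4t$. It is the quotient of the
space of nonzero forms $\ell$ by $\GG_m\times\{\pm1\}$, acting with weight
$t+\eta$. Thus $(t+\eta)^2=0$ and $2\eta=0$, which gives $\eta^2=t^2$ on $N$. The
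pullback of $u$ is then $4t^3\neq0$.

On a rational homogeneous variety, the effective classes form the free monoid on a
basis of $H_2(X,\ZZ)$, dual to a basis of the Picard group. Every nonzero effective
class is the class of a map from $\PP^1$. So either the argument above applies, or
some line bundle has odd degree on $d$ and Theorem \ref{main} applies.
\end{proof}

In cohomology, the following substitute holds without any hypothesis. We write
$H^i(Y)$ for $H^i(Y_Z;\Lambda)$.

\begin{proposition}\label{gysin}
There are groups $K^i$ and long exact sequences
\begin{gather*}
\cdots\to H^{i-2}(N)\to H^i(S)\oplus H^{i-2}(B)\to K^i\to H^{i-1}(N)\to\cdots,\\
\cdots\to K^i\to H^i(C)\xrightarrow{f_*}H^{i-2}(S)\to K^{i+1}\to\cdots .
\end{gather*}
The first map is $a\mapsto(-\mu_*a,\,a|_B)$, and the composite map from
$H^i(S)\oplus H^{i-2}(B)$ to $H^i(C)$ is $(u,a)\mapsto u+\br a$. The image of
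$1\in H^0(S)$ in $K^3$ is killed by $2$, and vanishes exactly when $\xi$ exists.
\end{proposition}

\begin{proof}
The two maps described in the statement come from morphisms
$$\mu_*\Lambda_N[-2]\to\Lambda_S\oplus\nu_*\Lambda_B[-2]\to Rf_*\Lambda_C$$
in the derived category of $S$. By adjunction and proper base change, morphisms
from the first term to the last are classes in the top Borel--Moore homology of
$C\times_SN$. The two summands contribute the fundamental class with opposite
signs, so the composite is zero. Let $\cK$ be the cone of the first morphism. We
obtain a morphism $\cK\to Rf_*\Lambda_C$.

Both complexes have cohomology only in degrees $0$ and $2$, and the morphism is an
isomorphism in degree $0$. In degree $2$, by the computation in Lemma \ref{bundle},
its stalk is the boundary map from $1$-chains to $0$-chains of the dual tree of the
fiber. This map is injective, and the sum of coefficients identifies its cokernel
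with $\Lambda$. Hence there is a triangle
$\cK\to Rf_*\Lambda_C\to\Lambda_S[-2]$, whose second map is the trace. Restrict
both triangles to $S_Z$, and let $K^i$ be the hypercohomology of $\cK$ there. The
last assertion follows from exactness and $k(\omega)=-2$.
\end{proof}

\section{Universal relations for several marked points}

In this section $n\geq m\geq 1$ and $\Lambda$ is arbitrary.

\begin{notation}
Let $\Gamma$ be an $n$-tree. At each vertex $v$, the \emph{root flag} $r=r(v)$ is
the flag pointing toward the leg $1$. A \emph{splitting} of $v$ is a refinement of
$\Gamma$ which replaces $v$ by two vertices. The \emph{inner} one keeps $r$, and
the other is \emph{outer}. For the family $\M_{\Gamma^v}\to\M_\Gamma$ and the
section $\sigma$ given by $r$, the stack $B_\sigma$ is the disjoint union of the
strata of all splittings of $v$.

Let $\Gamma^\flat$ be the $m$-tree obtained by forgetting the legs $m+1,\dots,n$
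and stabilizing, and let $\phi:\M_\Gamma\to\M_{\Gamma^\flat}$ be the forgetful
map. A flag is \emph{essential} if it is one of the legs $1,\dots,m$, or leads to a
part of $\Gamma$ which carries such a leg or has nonzero degree. A vertex
\emph{survives} if it has nonzero degree or at least three essential flags. The
vertices of $\Gamma^\flat$ are the surviving vertices, with their essential flags.

We consider symbols $[\Gamma,a]$ with $a\in A(\M_{\Gamma^\flat})$. For a refinement
$\Gamma'$ of $\Gamma$, the pullback of $a$ to $\M_{\Gamma'^\flat}$ is still denoted
by $a$. Given disjoint sets $I,J$ of flags at $v$, let $D(I|J)[\Gamma,a]$ be the sum
of the $[\Gamma',a]$ over the splittings of $v$ with $I$ on one side and $J$ on the
other. Let $U_v[\Gamma,a]$ be the sum over those splittings whose inner vertex has
degree zero and receives no essential flag of $v$ other than $r$.
\end{notation}

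\begin{definition}
For an $n$-tree $\Gamma_0$, the module $F(\Gamma_0)$ is generated by the symbols
$[\Gamma,a]$, where $\Gamma$ is a refinement of $\Gamma_0$. They are linear in $a$
and invariant under isomorphisms of refinements. At each vertex $v$ of each $\Gamma$
we impose the following relations.
\begin{enumerate}
\item[(G)] If $v$ survives, $\Theta$ is a splitting of $v$ in $\Gamma^\flat$, and
$a\in A(\M_\Theta)$, then
$$[\Gamma,g_*a]=\sum[\Gamma',a],$$
the sum being over the splittings $\Gamma'$ of $v$ which induce $\Theta$.
\item[(W)] If $h,i,k,l$ are distinct flags at $v$, then
$$D(h,i\,|\,k,l)[\Gamma,a]=D(h,k\,|\,i,l)[\Gamma,a].$$
\item[(T)] If $v$ survives and $r=r(v),i,k$ are distinct flags at $v$, then
$$[\Gamma,\psi_ra]=D(r\,|\,i,k)[\Gamma,a]-U_v[\Gamma,a],$$
where $\psi_r$ is the cotangent class on $\M_{\Gamma^\flat}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{tower}
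For every $n$-tree $\Gamma_0$, the rule $[\Gamma,a]\mapsto g_*\phi^*a$ defines an
isomorphism $F(\Gamma_0)\to A(\M_{\Gamma_0})$. In particular, the tree with one
vertex gives a presentation of the cohomology, and of the Chow groups, of
$\M_{0,n}(X,d)$ with coefficients in $\Lambda$.
\end{theorem}

\begin{proof}
\textbf{Part I: The relations hold.} The map $\phi$ is a composition of
isomorphisms and of families of curves. The pullback of $\M_\Theta$ by $\phi$ is
reduced, with normalization $\bigsqcup\M_{\Gamma'}$, so (G) is a case of
\eqref{bc}. Next take for $\sigma,\tau$ in Lemma \ref{bundle} the sections of two
flags $h,i$ at $v$. Restricting to the section of a third flag $k$, or to $\tau$,
gives the identities of divisor classes
\begin{equation}\label{psi}
\psi_h=D(h\,|\,i,k),\qquad \psi_h+\psi_i=D(h\,|\,i)\qquad\mbox{on }\M_\Gamma .
\end{equation}
Subtracting $D(h|i,k,l)$ from both sides of $D(h|k,l)=D(h|i,l)$ gives (W). The
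usual comparison of cotangent classes, applied to each forgotten flag in turn, gives
\begin{equation}\label{comp}
\psi_r=\phi^*\psi_r+U_v
\end{equation}
at a surviving vertex. Together with \eqref{psi} this gives (T).

We prove bijectivity for all $\Gamma_0$ by induction on $n$. For $n=m$, repeated
use of (G) gives $[\Gamma,a]=[\Gamma_0,g_*a]$. So $a\mapsto[\Gamma_0,a]$ is an
inverse.

\textbf{Part II: Adding a leg.} Assume the theorem for $n$, and denote the leg
$n+1$ by $*$. For a flag $i$ of an $n$-tree $\Delta$, let $\Delta^i$ be obtained by
inserting a vertex of degree zero carrying $*$ into the edge or leg of $i$. If $i$
is at $v$, then $\Delta^i$ is a splitting of $v$ in $\Delta^v$. Every $(n+1)$-tree
$\Gamma_0$ has the form $\Delta_0^i$ or $\Delta_0^w$.

Suppose $\Gamma_0=\Delta_0^i$. The new vertex cannot be split and carries no
relations, and the relations at the other vertices are unchanged. Hence
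$F(\Gamma_0)\cong F(\Delta_0)$. Since also $\M_{\Gamma_0}\cong\M_{\Delta_0}$, this
case follows by induction.

From now on let $\Gamma_0=\Delta_0^w$. We claim that
$$f^*[\Delta,a]=\sum_{v\ \mathrm{over}\ w}[\Delta^v,a]$$
defines a map $F(\Delta_0)\to F(\Gamma_0)$. More precisely, a relation at a vertex
$u$ of $\Delta$ is sent to the sum of the same relations at $u$ in the trees
$\Delta^v$. The only point to check is that $u$ has additional splittings in
$\Delta^u$, namely the trees $\Delta^l$ for the flags $l$ at $u$. These do not occur
in (G), because they induce no splitting of $\Delta^\flat$. They do not occur in
(W), where each side receives two old flags. In (T), the only one in $D(r|i,k)$ is
$\Delta^r$. As $u$ survives, the only one in $U_u$ is also $\Delta^r$. These two
terms cancel, which proves the claim. By \eqref{bc}, the map $f^*$ lifts the pullback
along $\M_{\Gamma_0}\to\M_{\Delta_0}$.

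Let $\Theta$ run over the splittings of $w$ in $\Delta_0$, with outer vertex $w'$.
Define
$$\Phi:F(\Delta_0)\oplus F(\Delta_0)\oplus\bigoplus_\Theta F(\Theta)\to F(\Gamma_0)$$
as the sum of $f^*$ and of the maps
$$F(\Delta_0)\cong F(\Delta_0^{r(w)})\to F(\Gamma_0),\qquad
F(\Theta)\xrightarrow{f^*}F(\Theta^{w'})\to F(\Gamma_0).$$
The unlabeled arrows regard a refinement of a splitting of $\Gamma_0$ as a
refinement of $\Gamma_0$. By induction, the composite of $\Phi$ with
$F(\Gamma_0)\to A(\M_{\Gamma_0})$ is the isomorphism of Lemma \ref{section}. So it
suffices to show that $\Phi$ is surjective.

\textbf{Part III: Surjectivity of $\Phi$.} A generator of $F(\Gamma_0)$ has the form
$[\Delta^v,a]$ or $[\Delta^i,a]$. Here $\Delta$ refines $\Delta_0$, the vertex $v$
lies over $w$, and $i$ is a flag at such a vertex.

Fix $v$ over $w$, and sum the $[\Delta^u,a]$ over those $u$ over $w$ whose path to
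the leg $1$ contains $v$. If $v$ carries the flag $r(w)$, this sum is
$f^*[\Delta,a]$. Otherwise the edge of $r(v)$ makes $\Delta$ a refinement of some
$\Theta$, and the sum is the image of $[\Delta,a]\in F(\Theta)$. Subtracting the
sums attached to the children of $v$ which lie over $w$, we find that every
$[\Delta^v,a]$ lies in the image of $\Phi$.

We now compute modulo this image. Let $i\neq r=r(v)$ be a flag of $\Delta$ at $v$.
If there is a third flag $k$ at $v$, relation (W) gives
$$D(r,k\,|\,i,*)[\Delta^v,a]=D(r,*\,|\,i,k)[\Delta^v,a].$$
All terms are of the type just treated, except $[\Delta^i,a]$ on the left and
$[\Delta^r,a]$ on the right. If there is no third flag, then $d_v\neq0$ and $v$
survives. Relation (T) gives
$$[\Delta^v,\psi_ra]=D(r\,|\,i,*)[\Delta^v,a]-U_v[\Delta^v,a],$$
and the only terms not yet treated are again $[\Delta^i,a]-[\Delta^r,a]$. In both
cases $[\Delta^i,a]\equiv[\Delta^r,a]$.

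The two flags of an edge over $w$ define the same refinement of $\Gamma_0$.
Following the path toward the leg $1$, we obtain
$[\Delta^i,a]\equiv[\Delta^{r(w)},a]$ for every flag $i$ at a vertex over $w$. The
last symbol is in the image of the second summand of $\Phi$.
\end{proof}

In the ring case, the product is computed on symbols by the excess formula of
Graber and Pandharipande (\cite{GP2}, Appendix A), which is a case of \eqref{bc}:
$$[\Gamma_1,a_1]\cdot[\Gamma_2,a_2]=
\sum_\Gamma\ \prod_{\{i,i'\}}(-\psi_i-\psi_{i'})\,[\Gamma,a_1a_2].$$
The sum is over the isomorphism classes of common refinements over $\Gamma_0$ in
which every edge comes from $\Gamma_1$ or $\Gamma_2$. The product is over the edges
which come from both, but not from $\Gamma_0$. The cotangent classes, which live on
$\M_\Gamma$, are removed one at a time. At a vertex with at least three flags one
uses the first identity in \eqref{psi}. Any other vertex survives, and there one uses
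\eqref{comp} and the second identity. With $a_2=1$, the same formula read in
$F(\Gamma_2)$ computes the restriction to a stratum. Push-forwards from strata send
each symbol to itself. These are all the data from which the rings $B^*$ are defined
in \cite{MM2}.

When $\xi$ exists, the input can be reduced further from $m=1$ to $m=0$. The $1$-tree
without edges is covered by Theorem \ref{main}. Every other $1$-pointed stratum is
an unpointed stratum, or a transverse family with a section over one.

We can also solve the relations. Let $A_{n,l}$ be the cohomology, or the Chow group,
of the stack of $n$-pointed stable maps to $X$ of class $d$ with an ordered list of
$l$ distinct nodes. Let $q$ denote the shift by one in codimension, that is, by two
in cohomological degree.

\begin{corollary}
For $n\geq1$ and $l\geq 0$ there is an isomorphism of graded modules
$$A_{n+1,l}\ \cong\ (l+1)(1+q)\,A_{n,l}\ \oplus\ q\,A_{n,l+1}\ \oplus\
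l(n+l-1)\,A_{n,l-1}.$$
Hence the group $A_{n,0}$ of $\M_{0,n}(X,d)$ is a direct sum of shifts of the
$A_{m,l}$ with $0\leq l\leq n-m$. Each of these occurs, and the multiplicities do not
depend on $X$, $d$ or $\Lambda$.
\end{corollary}

\begin{proof}
A rooted tree with numbered edges has no automorphisms. So $A_{n,l}$ is the sum of
the $A(\M_\Gamma)$ over the $n$-trees with $l$ numbered edges. Apply Lemma
\ref{section} to the $(n+1)$-trees $\Delta^v$. As $\Delta$ has $l+1$ vertices, they
give the first two terms. A tree $\Delta^i$ is determined by a tree $\Delta$ with
$l-1$ numbered edges, one of its $n+l-1$ legs and edges, and the position of the new
edge in the numbering. When an edge is subdivided, we count as new the part nearer
to the root. These trees give the third term.
\end{proof}

Suppose that $d$ has degree $e\geq 1$ in a projective embedding. A $1$-pointed stable
map of class $d$ has at most $e$ nonconstant and $e-1$ contracted components, hence
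at most $2e-2$ nodes. So the integral cohomology of $\M_{0,n}(X,d)$ has no odd part
for all $n\geq1$ if and only if this holds for $n=2e-1$. The same is true of the
absence of $p$-torsion.

We close with the integral rings in the case $X=\PP^1$, $d=2$.

\begin{example}
We use the notation of Proposition \ref{sharp}. The stack $S=\M_{0,1}(\PP^1,2)$
parametrizes triples $(p,y,Q)$ with $y^2=Q(p)$ and $Q\neq0$. It is the complement of
the zero section in a bundle of affine $3$-spaces over $\PP^1\times B\GG_m$. If $H$
is the hyperplane class of $p$, the normal bundle of that section has Euler class
$(t+H)(2t-H)^2=4t^3$. Hence
$$A(S)=\ZZ[H,t]/(H^2,\,4t^3),$$
and $\psi_\sigma=t-H$ by the Hurwitz formula.

The stack $B_\sigma$ is $\M_{0,2}(\PP^1,1)=\PP^1\times\PP^1$, with ring
$A(S)/(t^2)$. It contains no nested pair of halves, and
$$\psi=-2t,\qquad\bar\psi=H-t,\qquad\nu_*1=4t .$$
Put $D=\br1$. By Theorem \ref{pointed}, the integral cohomology ring and the
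integral Chow ring of $\M_{0,2}(\PP^1,2)$ are both the quotient of
$\ZZ[H,t,\sigma,D]$ by
\begin{gather*}
H^2,\qquad 4t^3,\qquad t^2D,\qquad \sigma D,\qquad \sigma(\sigma+t-H),\\
D^2-(4t-2H)D+4t(\sigma+t-H).
\end{gather*}
The class $t^i$ has order exactly $4$ for every $i\geq3$. After tensoring with $\QQ$
we recover the ring computed by Cox (\cite{cox}), whose boundary divisors are
$D_0=\sigma$, $D_1=4t-D$ and $D_2=D$.
\end{example}

\end{document}
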